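# Robust output regulation of nonlinear systems by integral action in a Sobolev space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In general, no smooth finite-dimensional regulator achieves exact asymptotic regulation of a nonlinear system robustly to unstructured perturbations. We show that a regulator with a Hilbert state space does, near any steady state with a vector relative degree and hyperbolic zero dynamics, under the usual stabilizability and detectability assumptions. The plant may be non-minimum phase, and the exosystem may itself be perturbed. The regulator adds a low-gain, function-valued integrator to a classical design. The proof uses a forwarding Lyapunov functional.

## 1. The problem and previous results

Consider a plant and an exosystem $\Sigma=(f,h,s)$:
$$\dot x=f(x,u,w),\qquad e=h(x,u,w),\qquad \dot w=s(w),\tag{1}$$
with $x\in\mathbb R^n$, $u,e\in\mathbb R^m$ and $\dim w=q$. Only $e$ is measured. The *robust regulation problem* asks for one regulator
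$$\dot\eta=f_c(\eta,e),\qquad u=h_c(\eta)\tag{2}$$
that gives bounded solutions and $e(t)\to0$ for all $\Sigma$ near a nominal system $\Sigma_0$. The perturbation is a small function that need not belong to a finite-parameter family.

Francis–Wonham [2] and Davison [3] solved the linear problem. Its nonlinear extension is stated as open in [11]. The main known results are the following.

- **Exact models or structured uncertainty.** Isidori and Byrnes [4] solved the local nominal problem. Robustness to parameters is known under immersion or polynomial conditions on the steady-state input [5, 6], including uncertain frequencies for minimum-phase plants [7]. The design of [8] needs no immersion condition, but its exactness depends on the model. The recent result [16] also assumes minimum phase.
- **Constant signals.** Integral action is robust to $C^1$ perturbations [9].
- **An obstruction.** Bin, Astolfi and Marconi [11] proved that smooth finite-dimensional regulators cannot in general be robust to $C^0$ perturbations, following a conjecture in [10].
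- **Infinite-dimensional regulators.** Astolfi–Marx–van de Wouw [12] and Astolfi–Praly–Marconi [13, Theorem 2] obtain exact robust regulation by forwarding. They treat *minimum-phase* plants and *periodic* signals of *exactly known period*. For more general plants, [14] studies harmonic internal models with periodic signals and state feedback. The note [15], of which I have seen only the abstract, proposes linear infinite-dimensional internal models for sums of periodic signals.

**What is new.** Theorem 1 removes the minimum-phase, periodicity and known-frequency assumptions simultaneously. To my knowledge, it is the first exact regulation theorem robust to unstructured perturbations of both the plant and the exosystem. Proposition 3 shows that infinite dimension and the two structural restrictions of the theorem cannot be dropped.

The result is local around the nominal steady state, whose amplitude may be large. Perturbations must be small in a $C^N$ norm, and no convergence rate is claimed.

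**The idea.** Terrand-Jeanne, Andrieu, Dos Santos Martins and Xu [1] add a low-gain integrator $z$ to a stable system. They prove stability with the forwarding [17] functional
$$\langle\varphi,\mathcal P\varphi\rangle+p\,|z-\mathcal M\varphi|^2,\qquad \mathcal M\mathcal A=\mathcal C .$$
Their plant is infinite-dimensional and their integrator is finite-dimensional. We exchange these roles. The unknown steady-state input is a fixed function of the estimated exosystem state. It is therefore a *constant in a function space*, and an integrator in that space can compensate for it.

The forwarding equation then becomes time-varying, and its bounded solution normally depends on the unknown future of $w$. We choose the stabilizer and the integral gain so that this solution is causal.

Related ingredients are the filtered regressors of filtered-x LMS [18] and adaptation in reproducing kernel spaces [19]. Lemma 4 below is a version of the classical minimum-energy feedback. Lemma 6 is a persistence result of Fenichel type [20].

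## 2. Results

Let $\Sigma_0=(f_0,h_0,s_0)$ be $C^\infty$. We treat two settings.

**(T) Signals of arbitrary amplitude.** Here $w\in W=\mathbb T^q$ and $s_0\equiv\omega\in\mathbb R^q$, with no arithmetic condition on $\omega$. The nominal steady state is a smooth solution $x=\pi(w)$, $u=c(w)$ of the regulator equations
$$\partial_w\pi\, s_0=f_0(\pi,c,w),\qquad h_0(\pi,c,w)=0.\tag{3}$$
Angles are lifted to $\mathbb R^q$ when convenient.

**(L) The local setting of [4].** Here $W=\mathbb R^q$, $\Sigma_0$ vanishes at the origin, and $S=\partial_ws_0(0)$ has its spectrum on the imaginary axis. The nominal steady state is the origin.

A *coefficient* is a smooth matrix function of $w$ in (T), and a constant matrix in (L). Let $\phi^0_t$ be the flow of $s_0$. A coefficient $\mathsf Z$ is *hyperbolic* if $\dot y=\mathsf Z(\phi_t^0w)y$ has an exponential dichotomy on $\mathbb R$, uniformly in $w$. It is *stable* if, in addition, the unstable subspace is trivial.

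Fix integers $r_1,\dots,r_m\ge0$ and let $\mathcal L=f\cdot\partial_x+s\cdot\partial_w$. Call $\Sigma$ *admissible* if $\mathcal L^jh_i$ does not depend on $u$ for $0\le j<r_i$. This says only that the relative degrees do not drop below the $r_i$. Put
$$g_i=(1+\mathcal L)^{r_i}h_i .$$
Along solutions, $\rho=g(x,u,w)$ has components $\rho_i=(1+\partial_t)^{r_i}e_i$.

Evaluate all Jacobians on the nominal steady state, and write
$$A=\partial_xf_0,\quad B=\partial_uf_0,\quad C=\partial_xg_0,\quad D=\partial_ug_0 .$$

- **(H1)** $A+BF_0$ is stable for some coefficient $F_0$.
- **(H2)** $\begin{pmatrix}A&\partial_wf_0\\0&\partial_ws_0\end{pmatrix}-L\,(\partial_xh_0\ \ \partial_wh_0)$ is stable for some coefficient $L$.
- **(H3)** $\Sigma_0$ is admissible, $D$ is invertible, and $Z=A-BD^{-1}C$ is hyperbolic.

In (L), (H1) and (H2) are the stabilizability and detectability hypotheses of [4]. The eigenvalues of $Z$ are then the invariant zeros of the linearized plant, together with $-1$ repeated $\sum r_i$ times. Thus (H3) allows zeros in the open right half-plane.

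**Theorem 1.** *Assume (H1)–(H3). Let $r=\max(1,r_1,\dots,r_m)$, fix integers $\ell\ge1$ and $k>q/2+r+\ell$, and put $N=k+r+1$. There are a $C^\ell$ regulator (2) on a separable Hilbert space, a compact neighbourhood $U$ of the nominal steady state, and $\delta,\varrho>0$ with the following property.*

*Let $\Sigma$ be any admissible system with $\|\Sigma-\Sigma_0\|_{C^N(U)}\le\delta$. Consider a closed-loop solution such that:*

- *in (T), $|x(0)-\pi(w(0))|+\|\eta(0)-\eta_0(w(0))\|\le\delta$, where $\eta_0$ is the nominal initialization given in Section 4;*
- *in (L), $|x(0)|+|w(0)|+\|\eta(0)\|\le\delta$ and $|w(t)|\le\varrho$ for all $t\ge0$.*

*Then the solution exists for all $t\ge0$, is bounded apart from angle variables, and satisfies*
$$e\in L^2(0,\infty),\qquad e(t)\to0 .$$

The perturbed exosystem need not be linear or quasi-periodic. In (L), the bound on $w$ is automatic if the origin is Lyapunov stable for $s$ and $w(0)$ is small enough.

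**Theorem 2.** *Suppose that $s$ is not perturbed and, in (L), that $s_0(w)=Sw$ with $S$ skew-symmetric. Then Theorem 1 holds with (H2) replaced by the weaker condition that $A-L\,\partial_xh_0$ is stable for some coefficient $L$.*

**Proposition 3.** *For every $N$ the following hold.*

*(a) Some system satisfying the hypotheses of Theorem 2 has no locally Lipschitz finite-dimensional regulator that is robust to admissible $C^N$-small perturbations.*

*(b) Some system satisfying those hypotheses has arbitrarily $C^N$-small non-admissible perturbations for which no input gives bounded $x$ and $e\to0$.*

*(c) In (L), let $\Sigma_0$ be linear and admissible and satisfy (H1), with $S$ skew-symmetric of rank at least four. Suppose that the plant has an invariant zero on the imaginary axis. Then there are arbitrarily $C^N$-small admissible perturbations, and arbitrarily small signals $w$, for which no input gives bounded $x$ and $e\to0$.*

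As an example, take the inverted pendulum on a cart, with the cart position tracking a small sinusoid. It satisfies (H1)–(H3) with $r_1=2$ and one unstable zero. Theorem 1 gives exact tracking under all sufficiently small smooth perturbations of the accelerations, the reference waveform and its frequency.

## 3. Preliminaries

**Reduction in (L).** Rescale all variables by putting $\Sigma^\varrho=\varrho^{-1}\Sigma(\varrho\,\cdot)$. This preserves admissibility. Let $\Sigma_{\rm lin}$ be the linearization of $\Sigma_0$. On a fixed ball $U$, for $\varrho\le1$,
$$\|\Sigma^\varrho-\Sigma_{\rm lin}\|_{C^N(U)}\le O(\varrho)+\varrho^{-1}\|\Sigma-\Sigma_0\|_{C^N(\varrho U)} .$$
The system $\Sigma_{\rm lin}$ also satisfies (H1)–(H3). It therefore suffices to prove the theorem for linear $\Sigma_0$ and signals with $|w(t)|\le1$. We assume this from now on.

No invariant zero is an eigenvalue of $S$, so (3) has a linear solution $(\pi,c)$ by the classical non-resonance criterion. In both settings $s_0$ is now affine, and $\partial_w\phi^0_t$ grows at most polynomially in $t$.

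**Green functions.** For a coefficient $X$, write $X'=\partial_wX\cdot s_0$. Let $\mathsf Z$ be hyperbolic, with Green function $\mathcal G(w;t,\tau)=O(e^{-2\alpha|t-\tau|})$. In (T),
$$\mathcal G(\bar w;t,\tau)-\mathcal G(w;t,\tau)=\int_{\mathbb R}\mathcal G(\bar w;t,\theta)\,[\mathsf Z(\bar w+\omega\theta)-\mathsf Z(w+\omega\theta)]\,\mathcal G(w;\theta,\tau)\,d\theta .$$
Iterating this identity shows that $\mathcal G$ is smooth in $w$, and that each $w$-derivative is $O(e^{-\alpha|t-\tau|})$. In (L), $\mathcal G$ does not depend on $w$.

If $\mathsf Z$ is stable, it follows that $\mathsf P(w)=\int_0^\infty\mathcal G(w;t,0)^\top\mathcal G(w;t,0)\,dt$ is a positive definite coefficient with
$$\mathsf P'+\mathsf Z^\top\mathsf P+\mathsf P\mathsf Z=-I.\tag{4}$$
We also use that a block triangular coefficient with stable diagonal blocks is stable.

Put $\bar B=BD^{-1}$.

**Lemma 4.** *There is a symmetric coefficient $P$ such that, with $F=-\bar B^\top P$, the coefficient $A_F=Z+\bar BF$ is stable and*
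$$P'+A_F^\top P+PZ=0.\tag{5}$$

*Proof.* Let $\Psi(t)$ be the transition matrix of $Z$ along $\phi^0_tw$, with $\Psi(0)=I$. Let $Q=Q(w)$ be the unstable projection. Since $Q\Psi(t)^{-1}=-\mathcal G(w;0,t)$ for $t>0$, the formula
$$X(w)=\int_0^\infty Q\Psi(t)^{-1}(\bar B\bar B^\top)(\phi^0_tw)\,\Psi(t)^{-\top}Q^\top dt$$
defines a coefficient.

Suppose $b^\top Xb=0$. Then $b(t)=\Psi(t)^{-\top}Q^\top b$ is a decaying adjoint solution with $\bar B^\top b(t)=0$ for $t\ge0$. So $b(t)^\top y(t)$ is constant along every solution of
$$\dot y=(A+BF_0)y=\big(Z+\bar B(C+DF_0)\big)y .$$
These solutions decay by (H1), which forces $Q^\top b=0$. Hence $X$ maps $\operatorname{ran}Q^\top$ bijectively onto $\operatorname{ran}Q$.

Set $P=(X|_{\operatorname{ran}Q^\top})^{-1}Q$. It is smooth and symmetric, with $XP=Q$ and $P=Q^\top PQ$. In the moving frame $\Psi(t)$ we have $Z=0$, $Q$ constant, and $\dot X=-Q\bar B\bar B^\top Q^\top$. In that frame, therefore, $\dot P=-P\dot XP=P\bar B\bar B^\top P$. In the original frame this reads
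$$P'+Z^\top P+PZ=P\bar B\bar B^\top P,$$
which is (5).

Now let $\dot y=A_Fy$. By the transpose of (5), $Py$ solves the adjoint equation $\dot b=-Z^\top b$. It lies in $\operatorname{ran}Q^\top$, so it decays exponentially. Hence so does $Qy=XPy$. The component $(I-Q)y$ solves the stable part of the $Z$-equation with forcing $-(I-Q)\bar B\bar B^\top Py$, so it also decays exponentially. All bounds are uniform in $w$. ∎

Let $C_b^k$ denote the functions on $W$ with bounded continuous derivatives of orders $0,\dots,k$. Write $\mathcal L_s\psi=\partial_w\psi\cdot s$.

**Lemma 5.** *Let $\mathsf Z$ be hyperbolic. If $\|s-s_0\|_{C_b^k}$ is small enough, there is a linear operator $\mathcal R$ on $C^k_b$, bounded uniformly in $s$, such that $(\mathcal L_s-\mathsf Z)\mathcal R=I$.*

*Proof.* Put $G(w,\tau)=\mathcal G(w;0,\tau)$. Then $G'-\partial_\tau G=\mathsf ZG$ for $\tau\ne0$, and $G(w,0^-)-G(w,0^+)=I$. Let $\phi_\tau$ be the flow of $s$, and define
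$$\mathcal Tb=\int_{-T}^TG(\cdot,\tau)\,b\circ\phi_\tau\,d\tau .$$
Since $\mathcal L_s(b\circ\phi_\tau)=\partial_\tau(b\circ\phi_\tau)$, integration by parts gives $(\mathcal L_s-\mathsf Z)\mathcal T=I+\mathcal E$, where
$$\mathcal Eb=\Big[G(\cdot,\tau)\,b\circ\phi_\tau\Big]_{\tau=-T}^{\tau=T}+\int_{-T}^T\big(\partial_wG\cdot(s-s_0)\big)\,b\circ\phi_\tau\,d\tau .$$

For $|\tau|\le T$, the derivatives of $\phi_\tau$ of orders $1,\dots,k$ differ from those of $\phi^0_\tau$ by $O_T(\|s-s_0\|_{C^k_b})$. Hence, as an operator on $C^k_b$,
$$\|\mathcal E\|\le\kappa(1+T)^\kappa e^{-\alpha T}+O_T(\|s-s_0\|_{C^k_b}),$$
with $\kappa$ independent of $T$. Choose $T$ large and then $s-s_0$ small, so that $\|\mathcal E\|\le\frac12$. Take $\mathcal R=\mathcal T(I+\mathcal E)^{-1}$. ∎

## 4. The regulator

Let $H=H^k(W;\mathbb R^m)$ be the Sobolev space, and let $K(a):H\to\mathbb R^m$ be evaluation at $a$. The space $H$ embeds in a Hölder space $C^{r+\ell,\gamma}$ with $\gamma>0$. So $a\mapsto K(a)$ is $C^{r+\ell}$ in operator norm, and it is bounded together with these derivatives.

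The regulator state is $\eta=(\hat x,a_0,\dots,a_r,\Pi,z)$, where $a_j\in\mathbb R^q$, $z\in H$, and $\Pi:H\to\mathbb R^n$ is a bounded operator, identified with an element of $H^n$. Write $a=a_r$.

The first part is an observer, a smoothing filter and a stabilizing feedback:
$$\begin{aligned}
\frac d{dt}\begin{pmatrix}\hat x\\a_0\end{pmatrix}&=\begin{pmatrix}f_0(\hat x,u,a_0)\\s_0(a_0)\end{pmatrix}+L(a_0)\big(e-h_0(\hat x,u,a_0)\big),\\
\dot a_j&=s_0(a_j)+a_{j-1}-a_j\qquad(1\le j\le r),\\
u&=c(a_0)+D(a_0)^{-1}\big[(F-C)(a_0)\,(\hat x-\pi(a_0))+v\big].
\end{aligned}\tag{6}$$
The second part is the integral action, with gain $\varepsilon>0$:
$$\begin{aligned}
v&=K(a)z,\\
\dot\Pi&=A_F(a)\Pi+\bar B(a)K(a),\\
\dot z&=-\varepsilon\sum_{i=1}^m e_i\,(1-\partial_t)^{r_i}\varphi_i .
\end{aligned}\tag{7}$$
Here $\varphi_1,\dots,\varphi_m\in H$ are the columns of the adjoint $\Phi^*$ of
$$\Phi=K(a)+F(a)\Pi .$$

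For $j\le r$, the derivative $a^{(j)}$ is an affine function of $a_{r-j},\dots,a_r$. Thus $(1-\partial_t)^{r_i}\varphi_i$ is an explicit $C^\ell$ function of $\eta$, and no measured signal is differentiated. The regulator has the form (2). Its nominal initialization is
$$\eta_0(w)=(\pi(w),w,\dots,w,0,0).$$

We prove Theorem 1 for every sufficiently small $\varepsilon$, with $\delta=\varepsilon^2$. **Constants in $O(\cdot)$ are independent of $\varepsilon$, of $\Sigma$ and of the solution.**

## 5. The perturbed steady state

Regard $v$ as the input of the system (1), (6). Put
$$y=x-\pi(w),\qquad\chi=(\hat x-x,\ a_0-w,\dots,a_r-w),\qquad Y=(y,\chi).$$
To first order, $u-c(w)=D^{-1}[(F-C)y+v]+J\chi$ for some coefficient $J$. Since $g_0(\pi,c,w)=0$, Taylor expansion gives
$$\begin{aligned}
\dot y&=A_Fy+\bar Bv+BJ\chi+R_y,\\
\dot\chi&=A_\chi\chi+R_\chi,\\
\rho&=Fy+v+DJ\chi+R_\rho,
\end{aligned}\tag{8}$$
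with coefficients evaluated at $w$. The coefficient $A_\chi$ is block triangular. Its diagonal blocks are the matrix in (H2) and copies of $\partial_ws_0-I$, so it is stable.

On a fixed neighbourhood of $(Y,v)=0$, the remainder $R(Y,v,w)=(R_y,R_\chi,R_\rho)$ splits as $R^0+R^1$.

- The nominal part $R^0$ is smooth and $O(|Y|^2+|v|^2)$. It is zero in (L).
- The perturbation satisfies $\|R^1\|_{C^{k+1}}=O(\delta)$. This uses $N=k+r+1$, since $g$ involves at most $r$ derivatives of $\Sigma$.

In (L), choose $U$ large enough that these bounds hold for $|w|\le2$. Multiply $R^1$ and $s-s_0$ by a fixed cutoff that equals $1$ for $|w|\le1$ and is supported in $|w|<2$. This does not affect the solutions under study.

**Lemma 6.** *For small $\delta$ there are $\psi,\nu\in C^k_b$ and $z_*\in H$, all of norm $O(\delta)$, with the following properties.*

1. *Along every solution of $\dot w=s(w)$, the pair $Y=\psi(w)$, $v=\nu(w)$ solves (8) with $\rho=0$.*
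2. *Let $\psi_a$ be the component of $\psi$ corresponding to $a-w$. Then $z_*(w+\psi_a(w))=\nu(w)$, for all $w$ in (T) and for $|w|\le1$ in (L).*

*Proof.* Write the linear part of $\rho$ as $\mathcal CY+v$. Substituting $\rho=0$ in the first line of (8) shows that property 1 is equivalent to
$$(\mathcal L_s-\mathsf Z)\psi=(R_y-\bar BR_\rho,\ R_\chi),\qquad \nu=-\mathcal C\psi-R_\rho .$$
Here $\mathsf Z=\operatorname{diag}(Z,A_\chi)$ is hyperbolic, and $R$ is evaluated at $(\psi(w),\nu(w),w)$. Using Lemma 5, define a map $(\psi,\nu)\mapsto(\psi^+,\nu^+)$ by
$$\psi^+=\mathcal R(R_y-\bar BR_\rho,\ R_\chi),\qquad\nu^+=-\mathcal C\psi^+-R_\rho .$$
Its value at $0$ is $O(\delta)$. On the ball of radius $b$ in $C^k_b$, its Lipschitz constant is $O(b+\delta)$. For small fixed $b$ and small $\delta$, it is a contraction of that ball, and its fixed point has norm $O(\delta)$.

The map $\Lambda=\mathrm{id}+\psi_a$ is then a diffeomorphism of $W$. The derivatives of $\Lambda^{-1}$ of orders $1,\dots,k$ are $O(1)$. Take $z_*=\nu\circ\Lambda^{-1}$. In (L), multiply it by a fixed compactly supported cutoff equal to $1$ on the ball of radius $2$. ∎

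## 6. Proof of Theorem 1

Initially $|Y|+\|z\|+\|\Pi\|=O(\delta)$. We work on the maximal interval on which the solution exists and
$$|Y|+\|z\|\le\varepsilon.\tag{9}$$

**Step 1: the gains are bounded.** By (6) and (9), $\dot a-s_0(a)=O(\varepsilon)$. So every coefficient $X$ satisfies
$$\tfrac d{dt}X(a)=X'(a)+O(\varepsilon).\tag{10}$$
By (4) and (10), the equation $\dot b=A_F(a(t))b$ is exponentially stable with uniform constants. Since $K$ is bounded, $\Pi=O(1)$. The derivatives $\dot a,\dots,a^{(r)}$ are also $O(1)$. Therefore $\partial_t^j\varphi_i=O(1)$ for $0\le j\le r$.

**Step 2: error equations.** Put
$$\tilde Y=(\tilde y,\tilde\chi)=Y-\psi(w),\qquad\tilde v=v-\nu(w),\qquad\tilde z=z-z_* .$$
From now on, all coefficients and $K$ are evaluated at $a$. Subtract the steady state of Lemma 6 from (8). Both $a-w$ and the Lipschitz constant of $R$ in $(Y,v)$ on the region concerned are $O(\varepsilon)$. Hence
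$$\begin{aligned}
\dot{\tilde y}&=A_F\tilde y+\bar B\tilde v+d_1,\\
\rho&=F\tilde y+\tilde v+d_2,\\
\dot{\tilde\chi}&=A_\chi\tilde\chi+O\big(\varepsilon|\tilde Y|+\varepsilon|\tilde v|\big),
\end{aligned}\tag{11}$$
where
$$d_1,\ d_2=O\big(|\tilde\chi|+\varepsilon|\tilde y|+\varepsilon|\tilde v|\big).\tag{12}$$

Let $E$ be the vector with entries $E_{ij}=(1+\partial_t)^je_i$ for $0\le j<r_i$. With the convention $E_{ir_i}=\rho_i$, we have $\dot E_{ij}=-E_{ij}+E_{i,j+1}$. Thus
$$\dot E=A_EE+B_E\rho\tag{13}$$
for constant matrices $A_E$ and $B_E$, with $A_E$ Hurwitz.

**Step 3: the forwarding variable.** Put $M=\Pi^*P$ and define
$$\zeta=\tilde z-\varepsilon\Big(M\tilde y+\sum_i\sum_{j<r_i}E_{ij}\,(1-\partial_t)^{r_i-1-j}\varphi_i\Big).\tag{14}$$
This is the analogue of $z-\mathcal M\varphi$ in [1].

By (5), (7) and (10), $\dot M=-MZ-K^*F+\Pi^*O(\varepsilon)$, where $O(\varepsilon)$ stands for an $n\times n$ matrix. Also $M\bar B=-\Pi^*F^\top$. These give the forwarding equations
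$$\dot M+MA_F=-\Phi^*F+\Pi^*O(\varepsilon),\qquad M\bar B=K^*-\Phi^* .$$
Combining them with (11),
$$\tfrac d{dt}(M\tilde y)=-\Phi^*\rho+K^*(\tilde v+d_2)+\Pi^*d_3,$$
where $d_3=Pd_1+F^\top d_2+O(\varepsilon)\tilde y$ also satisfies the bound (12).

The derivative of the $(i,j)$ term of the double sum in (14) is
$$E_{i,j+1}(1-\partial_t)^{r_i-1-j}\varphi_i-E_{ij}(1-\partial_t)^{r_i-j}\varphi_i .$$
The sum over $j$ telescopes, so the derivative of the double sum is
$$\sum_i\big(\rho_i\varphi_i-e_i(1-\partial_t)^{r_i}\varphi_i\big)=\Phi^*\rho+\dot z/\varepsilon .$$
Since $z_*$ is constant, we conclude that
$$\dot\zeta=-\varepsilon\big[K^*(\tilde v+d_2)+\Pi^*d_3\big].\tag{15}$$

Every term in (15) lies in the range of $K^*$ or of $\Pi^*$. So $\langle\zeta,\dot\zeta\rangle$ involves $\zeta$ only through the finite-dimensional vectors
$$\sigma=K\zeta,\qquad\xi=\Pi\zeta .$$
For this reason we will not need any decay of $\|\zeta\|$.

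**Step 4: the Lyapunov functional.** Put
$$\mathbf x=(\tilde y,E,\xi),\qquad\mathcal N^2=|\sigma|^2+|\mathbf x|^2+|\tilde\chi|^2 .$$
By Lemma 6,
$$\tilde v=K\tilde z+z_*(a)-z_*(w+\psi_a(w)).$$
The function $z_*$ has Lipschitz constant $O(\delta)$, and $a-w-\psi_a(w)$ is a component of $\tilde\chi$. With (14), (12) and (15), this gives
$$\tilde v=\sigma+O(\varepsilon\mathcal N),\qquad d_1,d_2,d_3=O(|\tilde\chi|+\varepsilon\mathcal N),\qquad\dot\zeta=O(\varepsilon\mathcal N).\tag{16}$$

By (7), $\dot\xi=A_F\xi+\bar B\sigma+\Pi\dot\zeta$. Together with (11) and (13), this yields
$$\dot{\mathbf x}=\mathsf A\mathbf x+O(|\sigma|+|\tilde\chi|+\varepsilon\mathcal N),\qquad
\mathsf A=\begin{pmatrix}A_F&0&0\\B_EF&A_E&0\\0&0&A_F\end{pmatrix}.$$
The coefficient $\mathsf A$ is stable. Let $\mathsf P_1$ and $\mathsf P_2$ solve (4) for $\mathsf A$ and $A_\chi$ respectively, and set
$$V_0=\frac{\|\zeta\|^2}{2\varepsilon},\qquad V_1=\mathbf x^\top\mathsf P_1\mathbf x,\qquad V_2=\tilde\chi^\top\mathsf P_2\tilde\chi .$$

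By (15), $\dot V_0=-\sigma\cdot(\tilde v+d_2)-\xi\cdot d_3$. Using (10) and (16), we find $\kappa\ge1$, independent of $\varepsilon$, such that
$$\begin{aligned}
\dot V_0&\le-|\sigma|^2+\kappa|\tilde\chi|(|\sigma|+|\mathbf x|)+\kappa\varepsilon\mathcal N^2,\\
\dot V_1&\le-|\mathbf x|^2+\kappa|\mathbf x|(|\sigma|+|\tilde\chi|)+\kappa\varepsilon\mathcal N^2,\\
\dot V_2&\le-|\tilde\chi|^2+\kappa\varepsilon\mathcal N^2 .
\end{aligned}$$

Let $V=V_0+\kappa^{-2}V_1+pV_2$. We have
$$-|\sigma|^2+\kappa^{-1}|\sigma||\mathbf x|-\kappa^{-2}|\mathbf x|^2\le-\tfrac12\big(|\sigma|^2+\kappa^{-2}|\mathbf x|^2\big).$$
Choose $p$, depending only on $\kappa$, large enough to absorb the cross terms containing $\tilde\chi$. Then there is $\mu>0$, depending only on $\kappa$, such that for all small $\varepsilon$,
$$\dot V\le-\mu\,\mathcal N^2.\tag{17}$$

**Step 5: conclusion.** The function $E_{ij}=(1+\mathcal L)^jh_i$ of $(x,w)$ is $O(\delta)$-close to its nominal version, which vanishes at $x=\pi(w)$. Hence $E(0)=O(\delta)$ and
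$$V(0)=O(\delta^2/\varepsilon)=O(\varepsilon^3).$$
By (14), $|\tilde Y|^2+\|\tilde z\|^2=O(V)$. So (17) gives $|Y|+\|z\|=O(\varepsilon^{3/2})$ throughout the interval. For small $\varepsilon$ this is at most $\varepsilon/2$, so (9) is never saturated. The closed-loop vector field is locally Lipschitz and is bounded along the solution. The solution is therefore global, and it is bounded apart from angles.

Integrating (17) gives $\mathcal N\in L^2(0,\infty)$. The functions $\mathbf x$, $\tilde\chi$ and $\sigma=K(a)\zeta$ are bounded and have bounded derivatives. By Barbalat's lemma, $\mathcal N\to0$. Finally, (11) and (16) give
$$|e|\le|E|+|\rho|=O(\mathcal N).$$
Thus $e\in L^2(0,\infty)$ and $e\to0$. ∎

**Remark.** In (T) the proof also gives stability. Along $Y=\psi(w)$, the vector $E$ is a solution of $\dot E=A_EE$ that is bounded on $\mathbb R$, so it vanishes. Hence $E=O(|\tilde Y|)$, and for fixed $\varepsilon$ the functional $V$ is equivalent to $|\tilde Y|^2+\|\tilde z\|^2$. The set $\{Y=\psi(w),\ z=z_*\}$ is therefore invariant, has $e=0$, and is Lyapunov stable among solutions with $\|\Pi(0)\|\le1$.

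## 7. Proof of Theorem 2

In (T), replace all the $a_j$ by a single clock $\dot a=\omega$, and use the observer
$$\dot{\hat x}=f_0(\hat x,u,a)+L(a)\big(e-h_0(\hat x,u,a)\big).$$
The difference $\theta=w-a$ is a constant of size $O(\delta)$. Regard $a$ as the exosystem state. The plant $(f,h)(x,u,a+\theta)$ is admissible, and it is $O(\delta)$-close to the nominal plant in $C^N$ on a slightly smaller neighbourhood. Sections 5 and 6 now apply with $\chi=\hat x-x$, $A_\chi=A-L\,\partial_xh_0$ and $\psi_a=0$.

In (L), write $e^{St}=\mathrm{Rot}(\omega t)$, where $\mathrm{Rot}(a)$ is a block rotation with angles $a$ in a torus of dimension at most $q$. For a clock $\dot a=\omega$ with any initial phase, $w(t)=\mathrm{Rot}(a(t))w_0$ with $|w_0|=|w(0)|$.

The system $(f,h)(x,u,\mathrm{Rot}(a)w_0)$ is an admissible perturbation of $(f_0,h_0)(x,u,0)$, of size $O(\delta+|w_0|)$ in $C^N$. The latter is a nominal system of type (T) with $\pi=c=0$ and the same matrices $A,B,C,D$. The first case applies. ∎

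## 8. Proof of Proposition 3

**(a)** This adapts the obstruction of [11] to the $C^N$ topology. Take
$$\dot x=u+\sin w,\qquad e=x,\qquad\dot w=1 .$$
Let $\dot\eta=f_c(\eta,e)$, $u=h_c(\eta,e)$ be locally Lipschitz, with $\eta\in\mathbb R^d$. Add $\sum_{j=1}^{d+1}b_j\cos jw$ to $f$, and suppose that some bounded solution has $e\to0$.

Its $\omega$-limit set contains a solution with $x\equiv0$ and $w(t)=t$. Along that solution,
$$\dot\eta=f_c(\eta,0),\qquad h_c(\eta(t),0)=-\sin t-\sum_j b_j\cos jt .$$
Taking Fourier coefficients on $[0,2\pi]$ expresses $b$ as the value at $\eta(0)$ of a fixed locally Lipschitz map, defined on an open subset of $\mathbb R^d$. The image of this map is a null set in $\mathbb R^{d+1}$. So regulation fails for almost every $b$.

**(b)** Take
$$\dot x_1=x_2,\quad\dot x_2=x_3,\quad\dot x_3=u,\qquad e=x_1-\sin w,\qquad\dot w=1 .$$
Add $j^{-2}x_3+2^{-j}\sin jw$ to $h$, where $j\ge2$ is an integer. This perturbation tends to $0$ in $C^N(U)$ as $j\to\infty$.

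If $x$ is bounded, two integrations by parts show that $(x_1+j^{-2}\ddot x_1)\sin jw$ has time average zero. Then $e\sin jw$ has average $2^{-j-1}$, so $e\not\to0$.

**(c)** Let $\mathrm i\lambda$ be the zero. There are complex row vectors $(\beta,\theta)\neq0$ with
$$\beta(A-\mathrm i\lambda I)+\theta\,\partial_xh_0=0,\qquad\beta B+\theta\,\partial_uh_0=0 .$$
By (H1), $\theta\ne0$. Choose $b\in\mathbb R^m$ with $\theta b\ne0$.

Let $\omega_1,\omega_2\ne0$ be the frequencies of two rotation blocks of $S$. An arbitrarily small change of $\omega_1$ makes $\lambda=j_1\omega_1+j_2\omega_2$ for some integers $j_1,j_2$: take $j_1$ large and then the nearest $j_2$. There is then a real polynomial $\mathsf p$, the real part of a monomial in the complex coordinates of the two blocks and their conjugates, such that $\mathsf p(w(t))$ is a nonzero multiple of $\cos\lambda t$ along suitable arbitrarily small solutions $w$.

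Add $\tau\,\mathsf p(w)b$ to $h$. The two changes alter each $\mathcal L^jh_i$ only by a function of $w$, so the perturbed system is admissible. For every input,
$$\tfrac d{dt}(\beta x)-\mathrm i\lambda\,\beta x=-\theta e+(\beta\,\partial_wf_0+\theta\,\partial_wh_0)w+\tau\,\theta b\,\mathsf p(w).$$
Suppose that $x$ is bounded and $e\to0$. Multiply by $\exp(-\mathrm i\lambda t)$ and take the time average. The terms containing $x$ and $e$ vanish, leaving an affine equation in $\tau$ with nonzero slope. It holds for at most one value of $\tau$, so regulation is impossible for every other value. ∎

## References

1. A. Terrand-Jeanne, V. Andrieu, V. Dos Santos Martins, C.-Z. Xu, Adding integral action for open-loop exponentially stable semigroups and application to boundary control of PDE systems, arXiv:1901.02208.
2. B. Francis, W. Wonham, The internal model principle of control theory, *Automatica* 12 (1976).
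3. E. Davison, The robust control of a servomechanism problem for linear time-invariant multivariable systems, *IEEE Trans. Automat. Control* 21 (1976).
4. A. Isidori, C. Byrnes, Output regulation of nonlinear systems, *IEEE Trans. Automat. Control* 35 (1990).
5. C. Byrnes, F. Delli Priscoli, A. Isidori, W. Kang, Structurally stable output regulation of nonlinear systems, *Automatica* 33 (1997).
6. J. Huang, Remarks on the robust output regulation problem for nonlinear systems, *IEEE Trans. Automat. Control* 46 (2001).
7. A. Serrani, A. Isidori, L. Marconi, Semi-global nonlinear output regulation with adaptive internal model, *IEEE Trans. Automat. Control* 46 (2001).
8. L. Marconi, L. Praly, A. Isidori, Output stabilization via nonlinear Luenberger observers, *SIAM J. Control Optim.* 45 (2007).
9. D. Astolfi, L. Praly, Integral action in output feedback for multi-input multi-output nonlinear systems, *IEEE Trans. Automat. Control* 62 (2017).
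10. M. Bin, D. Astolfi, L. Marconi, L. Praly, About robustness of internal model-based control for linear and nonlinear systems, *IEEE CDC* (2018), 5397–5402.
11. M. Bin, D. Astolfi, L. Marconi, About robustness of control systems embedding an internal model, arXiv:2010.08794.
12. D. Astolfi, S. Marx, N. van de Wouw, Repetitive control design based on forwarding for nonlinear minimum-phase systems, *Automatica* 129 (2021).
13. D. Astolfi, L. Praly, L. Marconi, Nonlinear robust periodic output regulation of minimum phase systems, arXiv:2109.06504.
14. D. Astolfi, L. Praly, L. Marconi, Harmonic internal models for structurally robust periodic output regulation, *Systems Control Lett.* (2022).
15. Infinite-dimensional internal models for nonlinear robust output regulation, HAL: hal-04007322.
16. S. Wang, M. Guay, R. Braatz, Nonadaptive learning in robust nonlinear output regulation, arXiv:2608.17262.
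17. F. Mazenc, L. Praly, Adding integrations, saturated controls, and stabilization for feedforward systems, *IEEE Trans. Automat. Control* 41 (1996).
18. D. Morgan, An analysis of multiple correlation cancellation loops with a filter in the auxiliary path, *IEEE Trans. Acoust. Speech Signal Process.* 28 (1980).
19. N. Boffi, S. Tu, J.-J. Slotine, Nonparametric adaptive control and prediction: theory and randomized algorithms, *J. Mach. Learn. Res.* 23 (2022).
20. N. Fenichel, Persistence and smoothness of invariant manifolds for flows, *Indiana Univ. Math. J.* 21 (1971).
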